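\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\large\bf Sets of injectivity for spherical means on the\\
Heisenberg group and harmonic cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Gamma$ be a real hypersurface in $\C^n$, not necessarily closed or connected. For $n\le 4$ we decide exactly when the spherical means centred on $\Gamma\times\R$ determine compactly supported functions on the Heisenberg group $\Hn$. They fail to do so if and only if $\Gamma$ lies in a translate of the zero set of a bigraded solid harmonic. This is the Heisenberg form of the description conjectured by Agranovsky and Quinto for Euclidean means. For arbitrary $n$ we show that an exceptional hypersurface lies in an algebraic one whose generic Segre varieties are cones. The algebraic hypersurface is itself a cone if its singular points are isolated, or if its leading form satisfies a rank condition.
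\end{abstract}

\section{Introduction and the main results}

Write $\mu_s$ for the rotation invariant probability measure on the sphere $|z|=s$ in $\C^n$, and put $z\cdot w=\sum z_jw_j$. The Heisenberg group $\Hn$ is $\C^n\times\R$ with the product
$$(z,t)(w,t')=\bigl(z+w,\;t+t'+\tfrac12\im z\cdot\bar w\bigr).$$
The spherical means of a continuous function $f$ on $\Hn$ are
\begin{equation}\label{means}
f*\mu_s(z,t)=\int_{|w|=s}f\bigl(z-w,\;t-\tfrac12\im z\cdot\bar w\bigr)\,d\mu_s(w).
\end{equation}
A Fourier transform in $t$ turns them into the $\lambda$-twisted spherical means on $\C^n$. We study the set of centres
$$S(f)=\{z\in\C^n:\ f*\mu_s(z,t)=0\ \text{ for all } s>0,\ t\in\R\}.$$
The cylinder $\Gamma\times\R$ over $\Gamma\subset\C^n$ is called a \emph{set of injectivity} if $f=0$ is the only function in $C_c(\Hn)$ with $\Gamma\subset S(f)$.

Rawat and Srivastava \cite{RS} described the functions whose twisted means vanish on all spheres that surround a ball. Restricting the centres of the spheres leads instead to the problem of sets of injectivity, which has been studied for sets of prescribed shape. Agranovsky and Rawat \cite{AR} treated cylinders over spheres, Narayanan and Thangavelu \cite{NT} treated boundaries of bounded domains, and Srivastava \cite{S} treated complex cones for the twisted means. These papers allow larger classes of functions than we do. Our aim is a classification in which the shape of $\Gamma$ is not prescribed.

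The model is the theorem of Agranovsky and Quinto \cite{AQ1}. In the plane, the centres of vanishing circular means of a nonzero compactly supported function lie on a system of equally spaced concurrent lines, apart from finitely many points. They conjectured that in $\R^d$ such centres lie in a translate of the zero set of a homogeneous harmonic polynomial, apart from an algebraic set of codimension two. For sets already known to be cones this is proved in \cite{AVZ}, so the difficulty is to produce a vertex. The results of \cite{AQ2,AK,A} for $d\ge3$ need further hypotheses on the support or on the surface.

We need some notation. Let $P_{p,q}$ be the space of polynomials that are homogeneous of degree $p$ in $z$ and of degree $q$ in $\bar z$, and let $H_{p,q}$ be its subspace of harmonic polynomials. A nonzero $H_{p,q}$ is an irreducible $U(n)$-module with exactly one line of $U(n-1)$-fixed vectors (\cite{R}, Chapter 12). By a \emph{harmonic cone} we mean a set $a+h^{-1}(0)$, where $a\in\C^n$ and $h$ is a nonzero element of some $H_{p,q}$.

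\begin{theorem}\label{th1}
Let $n\le4$.
\begin{enumerate}
\item If $f\in C_c(\Hn)$ is not zero, then $S(f)$ lies in the union of a harmonic cone and a real algebraic set of dimension at most $2n-2$.
\item Let $\Gamma$ be a real $C^1$ hypersurface in $\C^n$, not necessarily closed or connected. Then $\Gamma\times\R$ is a set of injectivity if and only if $\Gamma$ is contained in no harmonic cone.
\end{enumerate}
\end{theorem}

This follows from a result that holds in every dimension. For $f\ne0$ the set $S(f)$ is a proper real algebraic subset of $\C^n$ (Lemma \ref{alg}). Let $\Psi$ be the product of the irreducible real polynomials that define its components of dimension $2n-1$, with $\Psi=1$ if there are none. We replace $\bar z$ by an independent variable $\zeta$ and write $\Psi(z,\zeta)$. The sets $\{\zeta:\Psi(z,\zeta)=0\}$ are the Segre varieties of $\Psi$. If $\Phi$ is the homogeneous part of $\Psi$ of highest degree, we put
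$$D(z)=\operatorname{span}\{\partial_\zeta\Phi(z,\zeta):\ \zeta\in\C^n\},\qquad r=\max_z\,\dim D(z).$$
We call $r$ the \emph{rank} of $\Phi$. It is the number of linear forms in $\zeta$ on which $\Phi(z,\cdot)$ depends for generic $z$. Here and below, generic means outside a proper complex algebraic subset.

\begin{theorem}\label{th2}
Let $n\ge1$, let $f\in C_c(\Hn)$ be nonzero, and suppose that $\Psi$ is not constant. Then $\Psi$ has even degree $2m$, and $\Phi\in P_{m,m}$. For almost every $z$ the polynomial $\Psi(z,\cdot)$ is homogeneous of degree $m$ about some point. Suppose also that one of the following holds:
\begin{enumerate}
\item $r\ge n-1$;
\item $r\le2$;
\item there are Hermitian matrices $A_j$ such that the vectors $A_jz$ span $D(z)$ for generic $z$.
\end{enumerate}
Then $\Psi(z+a,\zeta+\bar a)=\Phi(z,\zeta)$ for some $a\in\C^n$, and $\Phi$ divides a nonzero element of some $H_{p,q}$.
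\end{theorem}

The first condition holds as soon as the matrix $(\partial^2\Phi/\partial\bar z_i\partial\bar z_j)$ has rank at least $n-1$ at one point. Our last result puts no condition on the leading form.

\begin{theorem}\label{th3}
Let $n\ge1$, and let $f$, $\Psi$ and $m$ be as in Theorem \ref{th2}. Suppose that $\Psi(z,\bar z)$ vanishes to order at least $m$ at only finitely many points of $\C^n$. Then the last conclusion of Theorem \ref{th2} holds. It holds, in particular, whenever the hypersurface $\Psi(z,\bar z)=0$ has finitely many singular points.
\end{theorem}

The proofs rest on one observation. The Laguerre projections of the partial Fourier transforms of $f$ are polynomials in $\bar z$, and they vanish on $S(f)$. As the frequency in $t$ tends to infinity, their zeros in $\zeta$ gather into a cone whose vertex is the gradient of a plurisubharmonic function of $z$. The Segre varieties inherit this vertex, and arguments of Liouville type show that it can be taken constant. We have not been able to carry out this last step in every case when $n\ge5$. Section 4 says exactly what is left.

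\section{Preliminaries}

Throughout, $f\in C_c(\Hn)$ is nonzero and vanishes for $|z|>R$. Replacing $f$ by a left translate has the effect of translating $S(f)$. By (\ref{means}), a point $z$ belongs to $S(f)$ if and only if
\begin{equation}\label{test}
\int_{\Hn}f(y,t)\,g\bigl(|z-y|^2,\;t-\tfrac12\im z\cdot\bar y\bigr)\,dy\,dt=0
\end{equation}
for every continuous $g$ on $\R^2$. The first lemma adapts an argument of \cite{LP,AQ1}.

\begin{lemma}\label{alg}
The set $S(f)$ is real algebraic, and a nonzero real harmonic polynomial vanishes on it.
\end{lemma}

\begin{proof}
By the Weierstrass theorem it suffices to take $g(x_1,x_2)=x_1^lx_2^j$ in (\ref{test}). The left side is then a polynomial $Q_{j,l}$ in $z,\bar z$, so $S(f)$ is algebraic.

Let $j$ be the least index for which $f_j(y)=\int f(y,t)t^jdt$ is not identically zero. Then $Q_{j,l}(z)=\int f_j(y)|z-y|^{2l}dy$. These polynomials are not all zero, because the convolution of $f_j$ with a Gaussian is not zero. Since $\Delta Q_{j,l}$ is a multiple of $Q_{j,l-1}$, the first nonzero one is harmonic. Take its real or its imaginary part.
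\end{proof}

Thus $S(f)$ is the union of $\{\Psi(z,\bar z)=0\}$ and an algebraic set of dimension at most $2n-2$. Each irreducible factor of $\Psi$ has a real zero at which its gradient is nonzero (\cite{BCR}, Theorem 4.5.1). Such a factor is irreducible over $\C$, and its real zeros form a set of uniqueness in its complex zero set. Hence an entire function of $(z,\zeta)$ that vanishes at $(z,\bar z)$ for all $z\in S(f)$ vanishes on
$$X=\{(z,\zeta)\in\C^{2n}:\ \Psi(z,\zeta)=0\}.$$
A polynomial that vanishes on $X$ is divisible by $\Psi$. By Lemma \ref{alg}, it follows that $\Phi$ divides a nonzero real homogeneous harmonic polynomial.

From now on $\Psi$ is nonconstant. Let $\Psi_{p,q}$ be its component in $P_{p,q}$. The reality of $\Psi$ means that
\begin{equation}\label{sym}
\overline{\Psi(z,\zeta)}=\Psi(\bar\zeta,\bar z).
\end{equation}
So $\Psi$ has the same degree in $z$ as in $\zeta$. We denote this degree by $m$. That the total degree is $2m$ will be proved later.

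Let $L=\partial_z\cdot\partial_\zeta$. If $G(z,\zeta)$ is holomorphic in $z$ and a polynomial in $\zeta$, then $e^{-L/\tau}G$ is a finite sum. Since $L(e^{\tau z\cdot b}G)=e^{\tau z\cdot b}(L+\tau b\cdot\partial_\zeta)G$, we have
\begin{equation}\label{shift}
e^{-L/\tau}\bigl(e^{\tau z\cdot b}G\bigr)(z,\zeta)=e^{\tau z\cdot b}\,\bigl(e^{-L/\tau}G\bigr)(z,\zeta-b),\qquad b\in\C^n.
\end{equation}
For an integer $k\ge0$ put
$$F_\tau(z,\zeta)=\int_{\Hn}f(y,t)\,e^{\tau(z\cdot\bar y-\frac12|y|^2-2it)}\,\bigl((z-y)\cdot\zeta\bigr)^k\,dy\,dt .$$
This is a homogeneous polynomial of degree $k$ in $\zeta$. Its coefficients are entire in $(z,\tau)$ and of exponential type in $\tau$.

\begin{lemma}\label{eig}
For every $\tau>0$ the function $e^{-L/\tau}F_\tau$ vanishes on $X$. For some $k$, the function $F_\tau(z,\zeta)$ of $(\tau,z,\zeta)$ is not identically zero.
\end{lemma}

\begin{proof}
We have $L((z-y)\cdot\zeta)^j=j(n+j-1)((z-y)\cdot\zeta)^{j-1}$. Hence $e^{-L/\tau}((z-y)\cdot\zeta)^k=\ell((z-y)\cdot\zeta)$ for a polynomial $\ell$, which is a rescaled Laguerre polynomial. Apply (\ref{shift}) with $b=\bar y$. It shows that $e^{-\tau|z|^2/2}(e^{-L/\tau}F_\tau)(z,\bar z)$ is the left side of (\ref{test}) for $g=\ell(x_1)e^{-\tau x_1/2-2i\tau x_2}$. This gives the first assertion.

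Suppose that $F_\tau=0$ for all $k$ and $\tau$. Summing the exponential series, we find that the Fourier--Laplace transform of
$$y\longmapsto e^{-\tau|y|^2/2}\int f(y,t)e^{-2i\tau t}dt$$
vanishes for every $\tau\ne0$. This forces $f=0$.
\end{proof}

We fix such a $k$. The next lemma collects the facts we need about plurisubharmonic functions. These are always assumed not to be identically $-\infty$. We write $\partial\varphi=(\partial\varphi/\partial z_j)_j$.

\begin{lemma}\label{psh}
\begin{enumerate}
\item Let $\varphi_\nu$ be plurisubharmonic on $\C^n$ and locally uniformly bounded above. Suppose that the sequence does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{loc}$ to a plurisubharmonic $\varphi$. Along it, $\limsup\max_K(\varphi_\nu-\chi)\le\max_K(\varphi-\chi)$ for compact $K$ and continuous $\chi$.
\item If $\varphi$ is plurisubharmonic, then $\partial\varphi\in L^1_{loc}$. The mean of $|\partial\varphi|$ over the ball $|z|<\rho$ is $O(1/\rho)$ as $\rho\to0$.
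\end{enumerate}
\end{lemma}

\begin{proof}
The first part is in \cite{H}, Sections 3.2 and 4.1. For the second, the Riesz representation gives, near $0$,
$$|\partial\varphi(z)|\le C+C\int_{|y|<1}|z-y|^{1-2n}\,d(\Delta\varphi)(y).$$
By Lelong's monotonicity theorem, $\Delta\varphi$ has mass $O(\rho^{2n-2})$ in the ball of radius $\rho$. Average over $|z|<\rho$, and split the integral into the ball $|y|<2\rho$ and dyadic shells.
\end{proof}

Finally we show that the second condition of Theorem \ref{th2} implies the third.

\begin{lemma}\label{rank}
Let $\Phi\in P_{m,m}$, $m\ge1$, be real and divide a nonzero real homogeneous harmonic polynomial. If $\Phi$ has rank at most two, then there are Hermitian matrices $A_j$ such that the $A_jz$ span $D(z)$ for generic $z$.
\end{lemma}

\begin{proof}
A nonconstant polynomial $P\ge0$ cannot divide a nonzero real homogeneous harmonic polynomial $Q$ \cite{BC}. Indeed, if $Q=PG$, then $PG^2=QG$ has integral zero over the unit sphere. So the irreducible factors of $\Phi$ over $\C$ are distinct and may be taken real. Each of them lies in some $P_{q,q}$.

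The annihilator of $D(z)$ consists of the directions along which $\Phi(z,\cdot)$ is constant. Hence, for generic $z$, the space $D(z)$ is the sum of the corresponding spaces for the factors. We may therefore assume that $\Phi$ is irreducible. If $m=1$, then $\Phi=Az\cdot\zeta$ with $A$ Hermitian, and we are done.

Let $m\ge2$. For generic $z$ the form $\Phi(z,\cdot)$ has no repeated factor and depends on two linear forms. It is therefore a product of $m$ pairwise independent linear forms $\alpha\cdot\zeta$, and the vectors $\alpha$ span $D(z)$. By symmetry, $\Phi(\cdot,\zeta)$ splits in the same way. We work in $\mathbb P=\mathbb P^{n-1}$, and write $\alpha^\perp$ for the hyperplane $\alpha\cdot\zeta=0$.

\emph{Step 1: the factors lie on a curve.} Let $Y\subset\mathbb P\times\mathbb P$ be the irreducible hypersurface $\Phi=0$. Let $Y'$ be the closure of its image under $(z,\zeta)\mapsto(z,\partial_\zeta\Phi)$. Then $Y'$ is irreducible of dimension $n-1$, and its fibre over a generic $z$ consists of the $m$ points $\alpha$. Passing to limits, we see that $(z,\zeta)\in Y$ if and only if $\alpha\cdot\zeta=0$ for some $(z,\alpha)\in Y'$.

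Let $C$ be the projection of $Y'$ to the second factor. If $\dim C\ge2$, Bertini's theorem (\cite{La}, Theorem 3.3.1) shows that $Y'\cap\{\alpha\cdot\zeta=0\}$ is irreducible for generic $\zeta$. But this set projects onto the zero set of $\Phi(\cdot,\zeta)$, which has $m\ge2$ components. So $C$ is an irreducible curve.

The fibre of $Y'$ over a generic $\alpha\in C$ has pure dimension $n-2$. It lies in the zero set of $\Phi(\cdot,\zeta)$ for every $\zeta\in\alpha^\perp$. Hence it is a finite union of hyperplanes $\beta^\perp$. It follows that the closure $\Lambda$ of the image of $Y$ under $(\partial_\zeta\Phi,\partial_z\Phi)$ is an irreducible curve, and that $\beta^\perp\times\alpha^\perp\subset Y$ for $(\alpha,\beta)\in\Lambda$. For generic $z$ we obtain
\begin{equation}\label{span}
D(z)=\operatorname{span}\{\alpha:\ (\alpha,\beta)\in\Lambda,\ \beta\cdot z=0\}.
\end{equation}
Since $\Phi$ is real, $\Lambda$ is invariant under $(\alpha,\beta)\mapsto(\bar\beta,\bar\alpha)$. Its two projections are therefore $C$ and $\bar C$.

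\emph{Step 2: the span of the curve.} Let $W\subset\C^n$ be the linear span of $C$. If $\dim W=2$, then $D(z)=W$ for generic $z$, and the Hermitian matrices with range in $W$ serve our purpose.

Let $\dim W\ge3$. The projective line $D(z)$ is a secant of $C$ and meets $C$ in finitely many points. By (\ref{span}) it determines the section $\bar C\cap z^\perp$ up to finitely many choices. A generic hyperplane section of an irreducible curve spans a hyperplane in the span of the curve. So $D(z)$ determines $\bar W\cap z^\perp$ up to finitely many choices. The secants form a family of dimension at most two, and therefore $\dim W=3$.

On the normalization of $\Lambda$, the two projections are given by two nets of divisors without base points. By the symmetry of $\Lambda$, these nets have the same degree. For generic $z$ the divisor $\beta\cdot z=0$ is reduced, and by (\ref{span}) it is contained in the divisor $\alpha\in D(z)$. The two divisors are therefore equal, and so are the nets. Thus $\alpha=M\beta$ on $\Lambda$ for a linear isomorphism $M:\bar W\to W$.

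\emph{Step 3: the matrices.} Now $D(z)=M(\bar W\cap z^\perp)$ is spanned by the vectors
$$A_{\beta,\beta'}z=(\beta'\cdot z)M\beta-(\beta\cdot z)M\beta',\qquad\beta,\beta'\in\bar W.$$
By the symmetry of $\Lambda$, every point of $C$ is an eigenvector of the linear map $w\mapsto M\overline{M\bar w}$ of $W$. Since $C$ is irreducible and spans $W$, this map is a scalar $c\ne0$. Put $\alpha=M\beta$ and $\alpha'=M\beta'$. Then $M\bar\alpha=c\bar\beta$ and $M\bar\alpha'=c\bar\beta'$, so that
$$A_{\beta,\beta'}^*z=(\bar\alpha\cdot z)\bar\beta'-(\bar\alpha'\cdot z)\bar\beta=c^{-1}A_{\bar\alpha',\bar\alpha}z .$$
The span of the matrices $A_{\beta,\beta'}$ is closed under taking adjoints. Hence it is spanned by Hermitian matrices.
\end{proof}

\section{The Proofs}

We start with the restrictions on $S(f)$. The construction of examples comes at the end of the section. The main step is the following theorem.

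\begin{theorem}\label{pot}
There is a plurisubharmonic function $\varphi\le2R|z|$ on $\C^n$ with these properties.
\begin{enumerate}
\item If $\chi$ is real and smooth, and $\varphi-\chi$ has a local maximum at $z_0$, then $\Psi$ vanishes to order at least $m$ at $(z_0,\partial\chi(z_0))\in\C^{2n}$.
\item For almost every $z$ and all $\zeta$,
\begin{equation}\label{euler}
(\zeta-\partial\varphi(z))\cdot\partial_\zeta\Psi(z,\zeta)=m\,\Psi(z,\zeta).
\end{equation}
That is, $\Psi(z,\cdot)$ is homogeneous of degree $m$ about $\partial\varphi(z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\|F_\tau(z)\|$ be the Euclidean norm of the coefficients of $F_\tau(z,\cdot)$. It is at most $C(1+|z|)^ke^{\tau R|z|}$ for $\tau>0$. A nonzero entire function of exponential type cannot decay faster than every exponential along a ray. So there are a point $z_1$ and a sequence $\tau_\nu\to\infty$ such that the plurisubharmonic functions
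$$\varphi_\nu(z)=\frac2{\tau_\nu}\log\|F_{\tau_\nu}(z)\|$$
are bounded below at $z_1$. By Lemma \ref{psh} we may assume that $\varphi_\nu\to\varphi$ in $L^1_{loc}$. Then $\varphi\le2R|z|$.

(1) Adding $|z-z_0|^2$ to $\chi$, we may assume that $z_0$ is the only maximum point of $\varphi-\chi$ on a closed ball $B$ centred at $z_0$. Let $z_\nu$ maximize $\varphi_\nu-\chi$ on $B$. The submean inequality and the convergence in $L^1$ give $\liminf(\varphi_\nu-\chi)(z_\nu)\ge(\varphi-\chi)(z_0)$. Lemma \ref{psh}, applied to closed shells in $B$, then shows that $z_\nu\to z_0$.

Put $b_\nu=\partial\chi(z_\nu)$ and $\delta_\nu=\tau_\nu^{-1/2}$. For $|Z|\le1$ and large $\nu$,
$$\varphi_\nu(z_\nu+\delta_\nu Z)\le\varphi_\nu(z_\nu)+2\delta_\nu\re(Z\cdot b_\nu)+C\delta_\nu^2 .$$
Consequently the functions
$$G_\nu(Z,\theta)=e^{-Z\cdot b_\nu/\delta_\nu}\,\frac{F_{\tau_\nu}(z_\nu+\delta_\nu Z,\theta)}{\|F_{\tau_\nu}(z_\nu)\|}$$
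satisfy $\|G_\nu(Z)\|\le C$ for $|Z|\le1$, and $\|G_\nu(0)\|=1$. After passing to a subsequence, they converge locally uniformly on $\{|Z|<1\}\times\C^n$ to a nonzero holomorphic function. Choose a closed ball $U$ in this domain on which the limit has no zeros.

By (\ref{shift}) and the homogeneity in $\zeta$, the two functions
$$\bigl(e^{-L/\tau_\nu}F_{\tau_\nu}\bigr)(z_\nu+\delta_\nu Z,\;b_\nu+\delta_\nu\theta)\quad\text{and}\quad
E_\nu(Z,\theta)=\bigl(e^{-\partial_Z\cdot\partial_\theta}G_\nu\bigr)(Z,\theta)$$
differ by a nowhere vanishing factor. Let $(Z,\theta)\in U$. The polynomial $\xi\mapsto E_\nu(Z,\xi\theta)$ has degree $k$, and its leading coefficient $G_\nu(Z,\theta)$ is bounded away from zero. Its other coefficients are bounded, by the Cauchy estimates. So its roots lie in a disc that is independent of $\nu$ and of $(Z,\theta)$.

Now consider
$$\psi_\nu(Z,\theta)=\delta_\nu^{-m}\,\Psi(z_\nu+\delta_\nu Z,\;b_\nu+\delta_\nu\theta).$$
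By Lemma \ref{eig}, the roots of $\xi\mapsto\psi_\nu(Z,\xi\theta)$ lie in the same disc. This polynomial has degree at most $m$. The coefficient of $\xi^m$ is $\sum_p\Psi_{p,m}(z_\nu+\delta_\nu Z,\theta)$, which is uniformly bounded and is nonzero on a dense subset of $U$. Factoring and setting $\xi=1$, we get $|\psi_\nu|\le C$ on that subset, and hence on $U$.

The $\psi_\nu$ are polynomials of bounded degree, so all their coefficients are bounded. This says that the derivatives of $\Psi$ of order $j$ at $(z_\nu,b_\nu)$ are $O(\delta_\nu^{m-j})$. Letting $\nu\to\infty$ proves (1).

(2) We use the sup-convolution, as in the theory of viscosity solutions \cite{CIL}. Fix $\zeta$, and put $v(z)=\partial_\zeta\Psi(z,\zeta)$ and $e(z)=\zeta\cdot v(z)-m\Psi(z,\zeta)$. In the situation of (1), the polynomial $\Psi(z_0,\cdot)$ has degree at most $m$ and vanishes to order $m$ at $\partial\chi(z_0)$. Euler's identity gives
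\begin{equation}\label{touch}
v(z_0)\cdot\partial\chi(z_0)=e(z_0).
\end{equation}
The functions
$$\varphi^\epsilon(x)=\max_z\bigl(\varphi(z)-|z-x|^2/\epsilon\bigr)$$
are locally Lipschitz and decrease to $\varphi$ as $\epsilon\downarrow0$. So they converge to $\varphi$ in $L^1_{loc}$.

Let $x$ range over a compact set. The maximum points $z$ then stay bounded for $\epsilon\le1$, as one sees by comparison with a fixed point at which $\varphi$ is finite. If $\varphi^\epsilon$ is differentiable at $x$, then $\partial\varphi^\epsilon(x)=(\bar z-\bar x)/\epsilon$, and (\ref{touch}) gives $v(z)\cdot\partial\varphi^\epsilon(x)=e(z)$. Moreover $\varphi^{2\epsilon}(x)\ge\varphi^\epsilon(x)+|z-x|^2/(2\epsilon)$. Hence
$$|v(x)\cdot\partial\varphi^\epsilon(x)-e(x)|\le C\Bigl(\frac{|z-x|^2}\epsilon+|z-x|\Bigr)\le C'\bigl(\varphi^{2\epsilon}(x)-\varphi^\epsilon(x)+\epsilon\bigr).$$
The right side tends to zero in $L^1_{loc}$. So $v\cdot\partial\varphi=e$ in the sense of distributions, and therefore almost everywhere. Both sides of (\ref{euler}) are polynomials in $\zeta$, so one null set serves for all $\zeta$.
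\end{proof}

Next we show that circular symmetry is all that has to be proved.

\begin{lemma}\label{circ}
Suppose that $\Psi(z+a,\zeta+\bar a)$ is invariant under the rotations $(z,\zeta)\mapsto(e^{i\theta}z,e^{-i\theta}\zeta)$. Then it equals $\Phi$, and $\Phi$ divides a nonzero element of some $H_{p,q}$.
\end{lemma}

\begin{proof}
We translate $f$ so that $a=0$, and apply Lemma \ref{eig} to the translate. Let $F_{\tau,l}\in P_{l,k}$ be the part of $F_\tau$ that has degree $l$ in $z$. Choose $l$ so that $F_{\tau,l}$ is not zero for all $\tau$. The set $X$ is invariant under the rotations, and $L$ commutes with them. Taking a Fourier coefficient in $\theta$, we see that $e^{-L/\tau}F_{\tau,l}$ vanishes on $X$ for every $\tau>0$.

Since $F_{\tau,l}$ is entire in $\tau$, it is nonzero along a sequence $\tau\to\infty$. Normalize it in the finite dimensional space $P_{l,k}$ and pass to a limit. As $e^{-L/\tau}$ tends to the identity, we obtain a nonzero element of $P_{l,k}$ that vanishes on $X$. Its divisor $\Psi$ must be homogeneous, so $\Psi=\Phi$.

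Now fix $\tau$ with $F_{\tau,l}\ne0$. The homogeneous polynomial $\Phi$ divides every homogeneous component of $e^{-L/\tau}F_{\tau,l}$, that is, every $L^jF_{\tau,l}$. The last of these that is not zero belongs to $H_{l-j,k-j}$.
\end{proof}

To locate the vertex we look at $\varphi$ from far away. The functions $\varphi(\rho z)/\rho$, $\rho\ge1$, are at most $2R|z|$, and their means over balls centred at $0$ are bounded below. So they are bounded in $L^1_{loc}$. By Lemma \ref{psh}, along some sequence $T\to\infty$ the averages
$$\frac1{\log T}\int_1^T\frac{\varphi(\rho z)}\rho\,\frac{d\rho}\rho$$
converge in $L^1_{loc}$ to a plurisubharmonic function $\kappa\le2R|z|$. Multiplying both limits of integration by a fixed number changes these averages by $O(1/\log T)$ in $L^1_{loc}$. Hence $\kappa(\rho z)=\rho\kappa(z)$ for $\rho>0$.

Let $\Theta=\sum_q\Psi_{m,q}$, which is the limit of $\rho^{-m}\Psi(\rho z,\zeta)$ as $\rho\to\infty$. Equation (\ref{euler}) is linear in $\partial\varphi$, so it passes to the limit in the sense of distributions. We get $(\zeta-\partial\kappa)\cdot\partial_\zeta\Theta=m\Theta$, that is,
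\begin{equation}\label{top}
\Theta(z,\zeta)=\Psi_{m,m}\bigl(z,\zeta-\partial\kappa(z)\bigr)\quad\text{for almost every }z.
\end{equation}
Since $\Theta\ne0$, we have $\Psi_{m,m}\neq0$. Therefore $\Psi$ has degree $2m$ and $\Phi=\Psi_{m,m}$.

\begin{lemma}\label{crit}
Suppose that there is $a\in\C^n$ such that
\begin{equation}\label{vertex}
v\cdot\partial\kappa(z)=v\cdot\bar a\quad\text{for almost every $z$ and all $v\in D(z)$}.
\end{equation}
Then the hypothesis of Lemma \ref{circ} holds.
\end{lemma}

\begin{proof}
By (\ref{top}) and (\ref{vertex}), $\Theta(z,\zeta)=\Phi(z,\zeta-\bar a)$. Replace $\Psi$ by $\Psi(z+a,\zeta+\bar a)$ and $\varphi$ by $\varphi(z+a)-2\re z\cdot\bar a$. This preserves (\ref{sym}) and (\ref{euler}). The part of $\Psi$ of degree $m$ in $z$ is now $\Phi$. By (\ref{sym}), the part of degree $m$ in $\zeta$ is also $\Phi$. So (\ref{euler}) becomes
$$\Psi(z,\zeta)=\Phi\bigl(z,\zeta-\partial\varphi(z)\bigr)\quad\text{for almost every }z.$$
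Fix $\zeta$ and $q\le m$. Comparing the terms of degree $q$ in $\zeta$, we get
$$\Bigl|\sum_p\Psi_{p,q}(z,\zeta)\Bigr|\le C|z|^m\,|\partial\varphi(z)|^{m-q}.$$
By Lemma \ref{psh}, for small $\rho$ the right side is at most $C'\rho^q$ on half of the ball $|z|<\rho$, measured by volume. A polynomial with this property has no terms of degree less than $q$. Thus $\Psi_{p,q}=0$ for $p<q$. By (\ref{sym}), the same is true for $p>q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The assertions about the degree and the Segre varieties have been proved. By Lemmas \ref{rank}, \ref{circ} and \ref{crit}, it remains to establish (\ref{vertex}) under the first and the third condition. Put
$$\kappa_j(z)=\frac1{2\pi}\int_0^{2\pi}\kappa(e^{i\theta}z)e^{-ij\theta}\,d\theta,\qquad j=0,1.$$
These functions lie in $W^{1,1}_{loc}$. Homogeneity and upper semicontinuity give $\kappa(0)=0$, so $\kappa_0\ge0$ by the submean inequality. Together with $\kappa\le2R|z|$, this yields $|\kappa_1(z)|\le4R|z|$. For $\xi\in\C$ we have $\kappa_0(\xi z)=|\xi|\kappa_0(z)$ and $\kappa_1(\xi z)=\xi\kappa_1(z)$. Hence
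\begin{equation}\label{hom}
z\cdot\partial\kappa_0=\tfrac12\kappa_0,\qquad\bar z\cdot\bar\partial\kappa_1=0.
\end{equation}

Fix $\zeta$, and let $v(z)=\partial_\zeta\Phi(z,\zeta)$ and $e(z)=-\Psi_{m,m-1}(z,\zeta)$. The terms of degree $m-1$ in $\zeta$ in (\ref{top}) give
\begin{equation}\label{lin}
v\cdot\partial\kappa=e.
\end{equation}
Both $v$ and $e$ are homogeneous of degree $m$. So the operator $v\cdot\partial$ maps the real function $\kappa(e^{i\theta}z)$ to $e^{i\theta}e(z)$, and $\bar v\cdot\bar\partial$ maps it to $e^{-i\theta}\overline{e(z)}$. Integrating in $\theta$, we find that for almost every $z$ and all $v\in D(z)$,
\begin{equation}\label{modes}
v\cdot\partial\kappa_0=0,\qquad v\cdot\partial\kappa_1=v\cdot\partial\kappa,\qquad\bar v\cdot\bar\partial\kappa_1=0.
\end{equation}

\emph{The case $r\ge n-1$.} Suppose first that $z\in D(z)$ for generic $z$. Then $\kappa_0=0$ by (\ref{hom}) and (\ref{modes}). So the positive measure $\Delta\kappa$ annihilates all radial test functions, and $\kappa$ is harmonic. Being homogeneous of degree one, it equals $2\re z\cdot\bar a$ for some $a$. This gives (\ref{vertex}).

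Otherwise $D(z)+\C z=\C^n$ for generic $z$. Then $\bar\partial\kappa_1=0$ almost everywhere, again by (\ref{hom}) and (\ref{modes}). Since $\kappa_1\in W^{1,1}_{loc}$, it is entire, and so $\kappa_1=z\cdot\bar a$ for some $a$. Now (\ref{vertex}) follows from the middle equation in (\ref{modes}).

\emph{The case of Hermitian matrices.} Let $A$ be one of the $A_j$. By Cramer's rule, $Az$ is a combination of finitely many of the fields $v(z)$ in (\ref{lin}), with rational coefficients. So $Az\cdot\partial\kappa(z)$ agrees almost everywhere with a rational function $\ell(z)$.

By (\ref{modes}) and Fubini's theorem, for almost every $z$ the function $\xi\mapsto\kappa_1(e^{\xi A}z)$ agrees almost everywhere with an entire function whose derivative is $\ell(e^{\xi A}z)$. This entire function is bounded by $C|z|$ for $|\xi|\le2$. The Cauchy estimate gives $|\ell(z)|\le C|z|$ almost everywhere. Hence $\ell$ is a linear form.

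For real $\theta$, the derivative of $\kappa(e^{i\theta A}z)$ in $\theta$ is $-2\im\ell(e^{i\theta A}z)$. So all the matrices $e^{i\theta A_j}$ belong to the closed subgroup
$$\mathcal G=\{g\in U(n):\ \kappa\circ g-\kappa\ \text{ is real linear}\}.$$
Let $\tilde\kappa$ be the average of $\kappa\circ g$ over $\mathcal G$. Then $\kappa=\tilde\kappa+2\re z\cdot\bar a$ for some $a$. Since $\tilde\kappa$ is invariant under $e^{i\theta A}$, we obtain $\im(\ell(z)-Az\cdot\bar a)=0$. A complex linear form with real values is zero. Thus $A_jz\cdot\partial\kappa=A_jz\cdot\bar a$ for every $j$, which is (\ref{vertex}).
\end{proof}

We turn to the converse. It is the familiar consequence of unitary invariance that underlies the Hecke--Bochner identity; compare \cite{AR,S}.

\begin{theorem}\label{conv}
For every $n$, each harmonic cone is contained in $S(f)$ for some nonzero $f\in C_c^\infty(\Hn)$.
\end{theorem}

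\begin{proof}
By translation we may take the cone to be $h^{-1}(0)$, where $h\in H_{p,q}$ and $p+q>0$. Choose a nonzero $U(n)$-invariant $\omega\in C_c^\infty(\Hn)$, and put $f(z,t)=h(z)\omega(z,t)$.

Fix $z$, $t$ and $s$. The group $U(n)$ acts on $\Hn$ by automorphisms that preserve $\mu_s$. So the linear functional $P\mapsto(P\omega)*\mu_s(z,t)$ on $H_{p,q}$ is invariant under the stabilizer of $z$. For $z\ne0$ the invariant functionals form a line, spanned by $P\mapsto P(z)$. For $z=0$ the only invariant functional is zero. Hence $f*\mu_s(z,t)=0$ whenever $h(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The first part is clear if $\Psi$ is constant. Otherwise, since $n\le4$, either $r\le2$ or $r\ge3\ge n-1$. So Theorem \ref{th2} applies and gives the first part.

Suppose that $\Gamma\subset S(f)$ for some $f\neq0$. An algebraic set of dimension at most $2n-2$ is nowhere dense in $\Gamma$. So a dense subset of $\Gamma$, and hence all of $\Gamma$, lies in the harmonic cone given by the first part. Theorem \ref{conv} gives the other implication.
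\end{proof}

\section{Proof of the theorem on isolated singularities and concluding remarks}

So far we have used only the vanishing of $\Psi$ in the variable $\zeta$. Theorem \ref{pot} gives vanishing to order $m$ in both variables, and this determines the form of $\Psi$ on certain complex lines.

\begin{lemma}\label{two}
Let $\epsilon\ne0$, and let $P(\xi,\eta)$ be a polynomial of degree at most $m$ in each variable. If $P$ vanishes to order at least $m$ at $(0,-\epsilon)$ and at $(-\epsilon,0)$, then it is a linear combination of the polynomials $(\xi\eta)^j(\xi+\eta+\epsilon)^{m-j}$, $0\le j\le m$.
\end{lemma}

\begin{proof}
Write
$$P=\sum_{0\le j,l\le m}c_{jl}\,\xi^j(\xi+\epsilon)^{m-j}(\eta+\epsilon)^l\eta^{m-l}.$$
The functions $\xi/(\xi+\epsilon)$ and $(\eta+\epsilon)/\eta$ are local coordinates centred at the first point. So $c_{jl}=0$ for $j+l<m$. Their reciprocals are local coordinates centred at the second point. So $c_{jl}=0$ for $j+l>m$. Thus $P$ is a form of degree $m$ in $\xi\eta$ and $(\xi+\epsilon)(\eta+\epsilon)=\xi\eta+\epsilon(\xi+\eta+\epsilon)$.
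\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The function $\varphi-|z|^2$ is upper semicontinuous and tends to $-\infty$ at infinity, so it attains its maximum. By Theorem \ref{pot}, $\Psi$ vanishes to order at least $m$ at $(a,\bar a)$ for every maximum point $a$. Hence there are only finitely many maximum points, and each is a strict local maximum. Fix one of them, $a$.

Let $u\in\C^n$. For small $\epsilon>0$, the function $\varphi-|z|^2+2\epsilon\re z\cdot\bar u$ has a local maximum at a point $a_\epsilon$, with $a_\epsilon\to a$ as $\epsilon\to0$. By Theorem \ref{pot}, $\Psi$ vanishes to order at least $m$ at $(a_\epsilon,\bar a_\epsilon-\epsilon\bar u)$. By (\ref{sym}), it does so at $(a_\epsilon-\epsilon u,\bar a_\epsilon)$ as well.

Apply Lemma \ref{two} to $\Psi(a_\epsilon+\xi u,\bar a_\epsilon+\eta\bar u)$. The $m+1$ polynomials in that lemma remain linearly independent at $\epsilon=0$. We may therefore pass to the limit and obtain
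$$\Psi(a+\xi u,\;\bar a+\eta\bar u)=\sum_{j=0}^mc_j(u)\,(\xi\eta)^j(\xi+\eta)^{m-j}.$$
Replacing $u$ by $iu$ amounts to replacing $(\xi,\eta)$ by $(i\xi,-i\eta)$. The terms of degree $m+j$ then give
$$c_j(iu)(\xi+\eta)^{m-j}=c_j(u)\,i^{m-j}(\xi-\eta)^{m-j}.$$
So $c_j(u)=0$ for $j<m$. As $u$ is arbitrary, $\Psi(z+a,\zeta+\bar a)$ belongs to $P_{m,m}$, and Lemma \ref{circ} applies.

Finally, suppose that the hypersurface has finitely many singular points. If $m\ge2$, the argument above applies. If $m=1$, then $r=1$ and Theorem \ref{th2} applies.
\end{proof}

We close with some remarks.

The Heisenberg means have fewer exceptional hypersurfaces than the Euclidean means on $\R^{2n}$. By Theorem \ref{th2}, the leading form of each real factor of $\Psi$ lies in some $P_{q,q}$. So in every dimension the cylinder over a piece of a real hyperplane, or of any irreducible real hypersurface of odd degree, is a set of injectivity. For $n=1$ a harmonic cone has at most one point, so $S(f)$ is finite. For $n\ge2$ there are exceptional hypersurfaces, the simplest being $|z_1|=|z_2|$.

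For $n\ge5$ our classification is incomplete. A counterexample to Theorem \ref{th1} would have $3\le r\le n-2$. Its spaces $D(z)$ could not be spanned by Hermitian matrices as in Theorem \ref{th2}. It would also have infinitely many real points whose multiplicity is at least half its degree. We know of no such example. The only missing step is (\ref{vertex}), since all the others hold for every $n$.

The proof of Theorem \ref{pot} uses the twisted means for a sequence of frequencies that tends to infinity. It therefore does not settle the corresponding problem for a single twisted convolution, or for Euclidean means.

\end{document}
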